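\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}{Model}[section]

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dks}{\mathrm d_{KS}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A normal law for edge statistics of random matchings:\\
degree-free rates via alternating paths}
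\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every bounded edge statistic of a uniformly random matching, in an arbitrary finite simple graph, is asymptotically Gaussian as soon as its variance diverges. The classical normal law of Godsil and Kahn concerns a single statistic, the size of the matching, and rests on the real-rootedness of the matching polynomial. Our theorem allows arbitrary weights of either sign, makes no assumption on the degrees or on the speed of variance growth, and covers all monomer-dimer systems with bounded activities. For weights bounded by one and standard deviation $\sigma$, the Kolmogorov-Smirnov distance from the Gaussian is $O(\sigma^{-1/3})$, uniformly over all graphs. We also determine the variance, up to constant factors, as the minimum of an explicit quadratic form. In the opposite direction, we show that the Berry-Esseen rate $\sigma^{-1}$, which holds for the size, fails for general edge statistics: the exponent cannot exceed $3/5$, and the zeros of the moment generating function can approach the origin. The main tools are a cubic moment bound for alternating paths and an estimate on the fluctuations of the conditional variance when the vertices are exposed in random order.
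\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Normal laws for random matchings}

Random matchings are one of the few dependent systems for which Gaussian fluctuations are known with no hypothesis on the underlying geometry. Heilmann and Lieb \cite{HL} proved that the matching polynomial of every graph has only real zeros. The size of a uniformly random matching is therefore distributed as a sum of independent Bernoulli variables, and is asymptotically normal whenever its variance diverges. This was observed by Godsil \cite{Go1}, and Kahn \cite{Ka} later characterized the sequences of simple graphs for which the variance does diverge. The method has since been extended to other graph-counting polynomials \cite{LPRS}, to general zero-free regions \cite{MS}, and to local limit theorems for graphs of bounded degree \cite{JPSS}.

The size, however, is a very special observable. Suppose that some edges of the graph are coloured red, and that we count the red edges of the matching. The generating polynomial of this count need not be real-rooted. When the degrees are bounded one can turn to decay of correlations \cite{BGKNT}, but the correlation length in such estimates grows with the maximum degree. To our knowledge, the following question has remained open: \emph{does divergence of the variance imply asymptotic normality for every bounded edge statistic, in every simple graph?}

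In this article we answer the question affirmatively, with a polynomial rate that does not depend on the graph. We also show that the rate is genuinely slower than in the classical case.

\subsection{Edge statistics of monomer-dimer systems}

Let $G$ be a finite simple graph with edge set $E$. A \emph{matching} is a set of pairwise disjoint edges, and a vertex that it does not cover is a \emph{monomer}.

\begin{definition}
Given positive activities $(\lambda_e)_{e\in E}$, the monomer-dimer system on $G$ is the random matching $M$ with distribution
\[
\P(M)=\frac1{Z(G)}\prod_{e\in M}\lambda_e ,
\]
where $Z(G)$ is the normalizing constant. The edge statistic with weights $f:E\to\R$ is
\[
X=\sum_{e\in M}f_e .
\]
\end{definition}

We work in the following setting.

\begin{model}[Bounded activities]\label{model}
The graph $G$ is an arbitrary finite simple graph, and $\lambda_e\le\Lambda$ for every edge $e$, where $\Lambda\ge1$ is fixed.
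\end{model}

The uniformly random matching is the case $\lambda_e\equiv1$. We write $\sigma^2=\Var[X]$ and $\hat X=(X-\E X)/\sigma$. The standard Gaussian distribution function is $\Phi$, and $\dks$ denotes the Kolmogorov-Smirnov distance. Our main result is the following.

\begin{theorem}[CLT for edge statistics]\label{thm:CLT}
There is a constant $C$, depending only on $\Lambda$, such that every edge statistic with $\sigma>0$ in Model \ref{model} satisfies
\[
\dks\big(\hat X,N(0,1)\big)\le C\Big(\frac{\max_e|f_e|}{\sigma}\Big)^{1/3}.
\]
\end{theorem}

Let $p_e=\P(e\in M)$, and let $p_x$ be the probability that the vertex $x$ is a monomer.

\begin{corollary}\label{cor:CLT}
Consider a sequence of systems as in Model \ref{model}, with $\Lambda$ fixed.
\begin{enumerate}
\item[(i)] For arbitrary edge sets $F$, the count $|M\cap F|$ is asymptotically normal if and only if its variance tends to infinity.
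\item[(ii)] Edge statistics are asymptotically normal under Lindeberg's condition
\[
\sigma^{-2}\sum_{e:\,|f_e|>\eps\sigma}p_ef_e^2\longrightarrow0\qquad\text{for every }\eps>0 .
\]
\end{enumerate}
\end{corollary}

Neither the number of vertices nor the maximum degree appears in these statements, and both may be arbitrarily large compared with $\sigma$. For bipartite graphs, Theorem \ref{thm:CLT} is a combinatorial central limit theorem for random non-attacking rook placements, of unrestricted size, on a board of arbitrary shape.

\begin{remark}
The normal law for the size holds for all activities, but Theorem \ref{thm:CLT} does not. Let $F$ be a perfect matching of the cycle of length $2n$. As the common activity tends to infinity, $|M\cap F|$ becomes uniform on $\{0,n\}$. Since an integer activity is equivalent to a bundle of parallel edges, the theorem also fails for uniform matchings in multigraphs.
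\end{remark}

\subsection{A criterion for variance growth}

An edge statistic can have a small variance even when its weights are not small. Indeed, if $f_{xy}=c_x+c_y$, then $X$ depends only on the monomers, and these may be rare. It turns out that this is the only source of cancellation. Define
\[
\cE(f)=\min_{c}\Big\{\sum_{xy\in E}p_{xy}\,(f_{xy}-c_x-c_y)^2+\sum_xp_x\,c_x^2\Big\},
\]
where $c$ ranges over real functions on the vertices.

\begin{theorem}[Order of the variance]\label{thm:var}
There is a constant $C$, depending only on $\Lambda$, such that in Model \ref{model}
\[
\frac{\cE(f)}{1+3\Lambda}\le\Var[X]\le C\,\cE(f).
\]
\end{theorem}

The choice $c=0$ gives $\Var[X]\le C\sum_ep_ef_e^2$. In the literature on sampling, inequalities of this kind go by the name of spectral independence. For matchings, see \cite{CLV} for a constant depending on the degree, and \cite{CYYZ} for a degree-free constant on trees. We make no claim of priority for this inequality; we give a short proof because the CLT relies on it.

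\subsection{The rate of convergence and zeros near the origin}

For $f\equiv1$, real-rootedness gives a zero-free disk of fixed radius for $u\mapsto\E[e^{uX}]$, and the rate $O(\sigma^{-1})$. Both properties are lost for general edge statistics.

\begin{theorem}[Failure of the classical rate]\label{thm:slow}
There is a sequence of monomer-dimer systems on simple graphs, with activities tending uniformly to $1$, and of edge statistics with weights $\pm1$, such that $\sigma\to\infty$ and
\[
\dks\big(\hat X,N(0,1)\big)\ge c\,\sigma^{-3/5}
\]
for a constant $c>0$. Moreover, $\E[e^{uX}]$ has a complex zero with $|u|=O(\sigma^{-2/5}\log\sigma)$.
\end{theorem}

Thus, for $\Lambda>1$, the best exponent in Theorem \ref{thm:CLT} lies between $1/3$ and $3/5$. We do not determine it.

\section{Technical tools: alternating paths and exposure processes}\label{s:tools}

We prove the CLT by revealing the matching piece by piece, and following the conditional mean and variance of $X$. This section states the estimates that govern a single step. Their proofs are in Appendix \ref{s:app}. In Sections \ref{s:tools}--\ref{s:CLT}, the constants $C$ and those implied by $\lesssim$ depend only on $\Lambda$.

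\subsection{Notation}

Let $H$ be an induced subgraph of $G$, with the inherited activities and weights. Unless another graph is indicated, all quantities below refer to the system on $H$. A \emph{tile} is a vertex or an edge of $H$, so that a matching is a partition of the vertex set into tiles. Let $\eta_s$ be the indicator that the tile $s$ occurs, and let $p_s=\E\eta_s$. Let $H-s$ be the graph obtained by deleting \emph{all vertices} of $s$. Given $\eta_s=1$, the rest of the matching is the system on $H-s$. Also,
\begin{equation}\label{eq:p}
p_x=\frac{Z(H-x)}{Z(H)},\qquad p_{xy}=\lambda_{xy}\,p_x\,p_y(H-x).
\end{equation}

For functions on tiles we put
\[
X_\varphi=\sum_s\varphi_s\eta_s,\qquad
\langle\varphi,\psi\rangle=\sum_sp_s\varphi_s\psi_s,\qquad
\|\varphi\|^2=\langle\varphi,\varphi\rangle .
\]
We extend $f$ by zero to the vertices, so that $X=X_f$. A function of the form $\varphi_s=\sum_{x\in s}c_x$ is called a \emph{gauge}. For a gauge, $X_\varphi$ is constant. Hence every $X_\varphi$ is an edge statistic plus a constant. Note that $\cE(f)$ is the squared distance from $f$ to the space of gauges.

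For a function $V$ of induced subgraphs, set $\nabla_sV(H)=V(H-s)-V(H)$. Let $\Delta_V$ be the function on tiles that equals $\nabla_x\nabla_yV$ on an edge $xy$ and vanishes on vertices. Since $\nabla_{xy}=\nabla_x+\nabla_y+\nabla_x\nabla_y$,
\begin{equation}\label{eq:gauge}
(\nabla_sV)_s-\Delta_V\quad\text{is a gauge.}
\end{equation}

Let $m(H)$ and $v(H)$ be the mean and the variance of $X$ on $H$. Conditioning on $\eta_s=1$ changes them by
\[
a_s=f_s+\nabla_sm\qquad\text{and}\qquad b_s=\nabla_sv .
\]
We have $p_sa_s=\Cov(\eta_s,X)$, and so $v=\langle a,f\rangle$. Conditioning on the tile that covers a vertex $x$ gives
\begin{equation}\label{eq:orth}
\sum_{s\ni x}p_s=1,\qquad\sum_{s\ni x}p_sa_s=0,\qquad\sum_{s\ni x}p_s(b_s+a_s^2)=0 .
\end{equation}
In particular, $a$ and $b+a^2$ are orthogonal to all gauges.

\subsection{The effect of deleting a vertex}

Let $M$ and $M'$ be independent samples of the systems on $H$ and $H-x$. The component of $x$ in the symmetric difference $M\triangle M'$ is a path $e_1,\dots,e_T$ starting at $x$, possibly with $T=0$. Its odd edges lie in $M$ and its even edges lie in $M'$. Define
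\[
D_x=\sum_{j=1}^T(-1)^{j-1}f_{e_j}.
\]

\begin{lemma}\label{lem:path}
For arbitrary activities and weights:
\begin{enumerate}
\item[(i)] $\E D_x=-a_x$ and $|b_x|\le\Var[D_x]$;
\item[(ii)] $\sum_xp_x\,\E[D_x^2]\le2v$.
\end{enumerate}
If the activities are at most $\Lambda$ and $|f|\le1$, then also
\begin{enumerate}
\item[(iii)] $\E\big[(|D_x|-1)_+^3\big]\le24\Lambda v$.
\end{enumerate}
\end{lemma}

Switching along alternating paths is a classical device \cite{HL,JS}. The recursion behind (i) is that of Godsil's tree of paths \cite{Go2}, and random self-avoiding walks were applied to matchings in graphs of large degree by Kahn and Kim \cite{KK}. The decisive point for us is (iii). The path may be very long, but its signed weight is $O(1+v^{1/3})$, which is much smaller than the standard deviation $v^{1/2}$.

\begin{corollary}\label{cor:path}
For arbitrary activities, and all functions $\varphi$ on tiles and $c$ on vertices,
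\begin{align}
\sum_xp_x\big(\E[X_\varphi\mid\eta_x=1]-\E X_\varphi\big)^2&\le2\Var[X_\varphi],\label{eq:bessel}\\
\Var\Big[\sum_xc_x\eta_x\Big]&\le2\sum_xp_xc_x^2,\label{eq:mono}\\
\sum_xp_x\big(\Cov(X,X_\varphi\mid\eta_x=1)-\Cov(X,X_\varphi)\big)^2&\le2\Var[X_\varphi]\,\max_x\E[D_x^2].\label{eq:cov}
\end{align}
If the activities are at most $\Lambda$, $|f|\le1$, and $v\le R$ with $R\ge1$, then for all $x$ and $s$
\begin{equation}\label{eq:jump}
\E[D_x^2]\lesssim R^{2/3},\qquad|a_s|\lesssim R^{1/3},\qquad|b_s|\lesssim R^{2/3}.
\end{equation}
\end{corollary}

Covariance bounds for monomers, such as \eqref{eq:mono}, are also known consequences of the Heilmann-Lieb theorem; see \cite{AASV}.

\subsection{Two exposure processes}

Sample the matching, and give the vertices independent exponential clocks of rate one. We use two ways of revealing information. In both, a revealed tile is deleted from the graph, and $H_t$ is the graph that remains at time $t$.

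\medskip\noindent
\emph{Monomer exposure.} When the clock of a monomer rings, that monomer is revealed. The clocks of covered vertices are not observed. Each unrevealed monomer contributes a factor $e^{-t}$ to the likelihood. Hence the conditional law at time $t$ is the system on $H_t$ with activities $e^{2t}\lambda_e$, and all quantities at time $t$ are computed with these activities. Put $r_s=1$ for vertices and $r_s=0$ for edges.

\medskip\noindent
\emph{Vertex exposure.} When the clock of a remaining vertex rings, the tile covering it is revealed. The conditional law of the rest is the system on $H_t$ with the original activities. Put $r_s=1$ for vertices and $r_s=2$ for edges.

\medskip
These are localization schemes in the sense of Chen and Eldan \cite{CE}. In both cases $H_t$ is a Markov chain on a finite set, with space-time generator
\[
\cL V=\partial_tV+\sum_sr_sp_s\nabla_sV .
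\]
The conditional mean $\mu_t$ of the whole statistic $X$ is a martingale, which jumps by $a_s$ when $s$ is revealed. Since $\mu_t^2+v(H_t)$ is a martingale as well,
\begin{equation}\label{eq:Lv}
\cL v=-q,\qquad\text{where }q=\sum_sr_sp_sa_s^2 .
\end{equation}
For a function $V$, define
\[
Y_V=\sum_xp_x(\nabla_xV)^2,\qquad
W_V=\sum_xp_x\sum_{s\not\ni x}r_s\,p_s(H-x)\,(\nabla_x\nabla_sV)^2 .
\]
If the current activities are at most $\lambda$, then \eqref{eq:p} gives
\begin{equation}\label{eq:Delta}
\|\Delta_V\|^2\le\tfrac12\lambda\,W_V .
\end{equation}
The next identity controls second differences by first differences, on average over time. It is a discrete relative of the Bochner-type formulas used along Gaussian localization, as in \cite{KP}.

\begin{lemma}\label{lem:ito}
For either exposure process, and any $V$ that is smooth in $t$,
\[
\cL Y_V=W_V+Y_V-2\Cov\Big(\sum_x(\nabla_xV)\eta_x,\ \sum_sr_s(\nabla_sV)\eta_s\Big)
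+2\sum_xp_x(\nabla_xV)(\nabla_x\cL V).
\]
\end{lemma}

\section{Variance growth for edge statistics}\label{s:var}

The results of this section hold on every induced subgraph $H$, for arbitrary real weights.

\subsection{Lower bound on the variance}

\begin{proposition}\label{prop:lower}
We have $\cE(f)\le(1+3\Lambda)v$ and $v\le(1+3\Lambda)\|a\|^2$.
\end{proposition}

\begin{proof}
Let $h$ be the projection of $f$ onto the orthogonal complement of the gauges. Then
\begin{equation}\label{eq:h}
\cE(f)=\|h\|^2=\langle f,h\rangle,\qquad\sum_yp_{xy}h_{xy}=-p_xh_x .
\end{equation}
For an edge $e=xy$ put $\zeta_e=\lambda_e\eta_x\eta_y$, so that $\E\zeta_e=p_e$. For any function $F$ of the matching,
\begin{equation}\label{eq:parts}
\E[(\eta_e-\zeta_e)F]=\E\big[\zeta_e\,\big(F(M\cup\{e\})-F(M)\big)\big].
\end{equation}
Let $S=\sum_eh_e(\eta_e-\zeta_e)$. By \eqref{eq:parts}, $\E S=0$ and $\E[SX]=\langle f,h\rangle=\|h\|^2$.

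We compute $\E[S^2]$ in the manner of the Bochner identity for Glauber dynamics \cite{BCDP}. Adding an edge $e$ increases $S$ by $h_e+\sum_{e'}h_{e'}\zeta_{e'}$, where $e'$ runs over the edges that meet $e$, including $e$ itself. So \eqref{eq:parts} gives
\[
\E[S^2]=\sum_ep_eh_e^2+\sum_x\E\Big[\Big(\sum_{e\ni x}h_e\zeta_e\Big)^2\Big]-\sum_e\lambda_ep_eh_e^2 .
\]
The last sum appears because the middle one counts each pair $e'=e$ twice. In the term indexed by $x$, condition on $\eta_x=1$ and apply \eqref{eq:mono} on $H-x$. By \eqref{eq:p} and \eqref{eq:h}, this term is at most
\[
p_x\Big(\sum_y\lambda_{xy}h_{xy}\,p_y(H-x)\Big)^2+2p_x\sum_y\lambda_{xy}^2h_{xy}^2\,p_y(H-x)
=p_xh_x^2+2\sum_y\lambda_{xy}p_{xy}h_{xy}^2 .
\]
Therefore $\E[S^2]\le(1+3\Lambda)\|h\|^2$. The first claim follows from $\|h\|^4\le v\,\E[S^2]$. Since $a$ is orthogonal to the gauges, $v=\langle a,h\rangle\le\|a\|\,\|h\|$, and the second claim follows from the first.
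\end{proof}

\subsection{Upper bound on the variance}

\begin{proposition}\label{prop:upper}
For every function $\varphi$ on tiles, $\Var[X_\varphi]\lesssim\|\varphi\|^2$.
\end{proposition}

\begin{proof}
The vertex part of $\varphi$ is covered by \eqref{eq:mono}, so it suffices to treat $X=X_f$. Run the monomer exposure on the time interval $[0,1/2]$, during which the activities are at most $e\Lambda$. Write $v_t=v(H_t)$.

Here $\cL m=0$ and $\cL v=-Y_m$, while $Y_m\le2v$ by \eqref{eq:bessel}. In particular $\E v_t\ge e^{-2t}v_0$. Lemma \ref{lem:ito} and \eqref{eq:mono} give
\[
\cL Y_m=W_m+Y_m-2\Var\Big[\sum_xa_x\eta_x\Big]\ge W_m-3Y_m .
\]
Integrating, we obtain
\begin{equation}\label{eq:intW}
\int_0^{1/2}\E\,W_m(H_t)\,dt\le2\,\E v_{1/2}+3\,(v_0-\E v_{1/2})\le3v_0 .
\end{equation}

By \eqref{eq:gauge}, $a-f-\Delta_m$ is a gauge, and so it is orthogonal to $a$. Thus $\|a\|^2=v+\langle a,\Delta_m\rangle$ at every time. With \eqref{eq:Delta}, this yields
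\[
\|a\|^2\le2v+\|\Delta_m\|^2\le2v+\tfrac12e\Lambda\,W_m .
\]
By \eqref{eq:intW}, there is a time $t\le1/2$ at which $\E\|a\|^2\le(2+3e\Lambda)v_0$. At that time $\|f\|^2$ is the conditional mean of $\sum_ef_e^2\eta_e$, so its expectation is its initial value $\|f\|_0^2$. From $v=\langle a,f\rangle$ and the Cauchy-Schwarz inequality,
\[
e^{-1}v_0\le\E v_t\le\|f\|_0\,\big((2+3e\Lambda)v_0\big)^{1/2}.
\]
Hence $v_0\le e^2(2+3e\Lambda)\|f\|_0^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The lower bound is Proposition \ref{prop:lower}. With $h$ as in \eqref{eq:h}, the difference $X-X_h$ is constant. So Proposition \ref{prop:upper} gives $\Var[X]\lesssim\|h\|^2=\cE(f)$.
\end{proof}

\section{Gaussian fluctuations for edge statistics}\label{s:CLT}

Throughout this section $|f|\le1$, and $H_t$ is the vertex exposure. This chain reaches the empty graph in finite expected time, so Dynkin's formula applies at every stopping time. We again write $v_t=v(H_t)$. By \eqref{eq:Lv}, $v_t$ is a non-negative supermartingale.

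\subsection{Fluctuations of the conditional variance}

By \eqref{eq:jump}, the martingale $\mu_t$ has small jumps. This alone does not exclude a non-Gaussian limit, such as a mixture of Gaussians. We need to know that $v_t$ also fluctuates little. Its quadratic variation accumulates at the rate
\[
\beta=\sum_sr_sp_sb_s^2 .
\]

\begin{proposition}\label{prop:occ}
For every initial graph and every $R\ge1$,
\[
\E\int_0^\infty\ind_{\{v_t\le R\}}\,q(H_t)\,dt\le R,\qquad
\E\int_0^\infty\ind_{\{v_t\le R\}}\,\beta(H_t)\,dt\lesssim R^{5/3}.
\]
\end{proposition}

What matters is that the second exponent is smaller than $2$. We deduce the proposition from two pointwise inequalities.

\begin{lemma}\label{lem:point}
On every induced subgraph $H$,
\begin{equation}\label{eq:first}
W_m\le\cL Y_m+Cq .
\end{equation}
If $R\ge1$ and $v(H)\le2R$, then also
\begin{equation}\label{eq:second}
\beta\le2\Lambda\,\cL Y_v+CR^{2/3}(q+W_m).
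\end{equation}
\end{lemma}

\begin{proof}
Fix $H$, and introduce the statistics
\[
A_1=\sum_sr_sa_s\eta_s,\qquad A_2=\sum_sr_sa_s^2\eta_s .
\]
We have $\|a\|^2\le q$, so $\Var[A_1]\lesssim q$ by Proposition \ref{prop:upper}.

\medskip\noindent
\emph{Step 1: proof of \eqref{eq:first}.} Summing \eqref{eq:orth} over $x$ gives $\sum_sr_sp_sa_s=0$. Hence $\cL m=-2m$. Also $\sum_sr_s(\nabla_sm)\eta_s=A_1-2X$ and $\Cov(\sum_xa_x\eta_x,X)=Y_m$. Lemma \ref{lem:ito} therefore reads
\[
\cL Y_m=W_m+Y_m-2\Cov\Big(\sum_xa_x\eta_x,\ A_1\Big).
\]
Both variables in the covariance have variance $O(q)$, which proves \eqref{eq:first}.

\medskip\noindent
\emph{Step 2: reduction of $\beta$ to $W_v$.} From now on assume $v\le2R$, and put $B=R^{1/3}$. By \eqref{eq:jump}, $|a_s|\lesssim B$ and $|b_s|\lesssim B^2$. Lemma \ref{lem:path}(i),(ii) and Proposition \ref{prop:lower} give
\begin{equation}\label{eq:Yv}
Y_v\le\max_x|b_x|\sum_xp_x|b_x|\le2v\max_x|b_x|\lesssim B^2v\lesssim B^2q .
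\end{equation}
The function $b-\Delta_v$ is the gauge $s\mapsto\sum_{x\in s}b_x$. It is bounded by $CB^2$ and is orthogonal to $b+a^2$. Hence
\[
\|b\|^2=\langle b,\Delta_v\rangle-\langle a^2,b-\Delta_v\rangle
\le\tfrac12\|b\|^2+\tfrac12\|\Delta_v\|^2+CB^2q .
\]
Since $\beta\le2\|b\|^2$, it follows from \eqref{eq:Delta} that
\begin{equation}\label{eq:beta}
\beta\le\Lambda W_v+CB^2q .
\end{equation}
Next apply Lemma \ref{lem:ito} to $V=v$, with $\cL v=-q$. By \eqref{eq:mono} and Proposition \ref{prop:upper}, the covariance there is $O(\sqrt{Y_v\beta})$. Using \eqref{eq:Yv}, we get
\begin{equation}\label{eq:Wv}
W_v\le\cL Y_v+CB\sqrt{q\beta}+2\sum_xp_xb_x\nabla_xq .
\end{equation}

\medskip\noindent
\emph{Step 3: the effect of a deletion on $q$.} Fix $x$. For $s\not\ni x$, write $p'_s=p_s(H-x)$ and $a'_s=a_s(H-x)=a_s+\nabla_x\nabla_sm$. Then
\[
q(H-x)=2\sum_{s\not\ni x}r_sp'_sa'_sa_s-\sum_{s\not\ni x}r_sp'_sa_s^2+w_x,
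\qquad w_x=\sum_{s\not\ni x}r_sp'_s(\nabla_x\nabla_sm)^2 .
\]
The first sum is $\Cov(X,A_1\mid\eta_x=1)$, and the second is $\E[A_2\mid\eta_x=1]-a_x^2$. Likewise $q(H)=2\Cov(X,A_1)-\E A_2$. Thus $\nabla_xq=\theta_x+a_x^2+w_x$, where
\[
\theta_x=2\big(\Cov(X,A_1\mid\eta_x=1)-\Cov(X,A_1)\big)-\big(\E[A_2\mid\eta_x=1]-\E A_2\big).
\]
By Corollary \ref{cor:path} and Proposition \ref{prop:upper},
\[
\sum_xp_x\theta_x^2\lesssim B^2\Var[A_1]+\Var[A_2]\lesssim B^2q+\|a^2\|^2\lesssim B^2q .
\]
Moreover, $\sum_xp_x(a_x^2+w_x)\le q+W_m$. Together with \eqref{eq:Yv}, this gives
\[
\Big|\sum_xp_xb_x\nabla_xq\Big|\lesssim\sqrt{Y_v\,B^2q}+B^2(q+W_m)\lesssim B^2(q+W_m).
\]
We insert this into \eqref{eq:Wv}, and then into \eqref{eq:beta}:
\[
\beta\le\Lambda\,\cL Y_v+CB\sqrt{q\beta}+CB^2(q+W_m).
\]
The middle term is at most $\beta/2+C'B^2q$, and \eqref{eq:second} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:occ}]
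By the strong Markov property we may assume that $v_0\le R$. Then \eqref{eq:Lv} gives $\E\int_0^\infty q\,dt=v_0\le R$, which proves the first bound. Since $Y_m\ge0$ vanishes on the empty graph, \eqref{eq:first} gives $\E\int_0^\infty W_m\,dt\lesssim R$.

Let $\tau$ be the first time at which $v_t>2R$. If there is no such time, set $\tau=\infty$ and let $H_\tau$ be the empty graph. By \eqref{eq:jump}, $v_\tau\lesssim R$. As in \eqref{eq:Yv}, it follows that $Y_v(H_\tau)\lesssim R^{5/3}$. Integrating \eqref{eq:second},
\[
\E\int_0^\tau\beta\,dt\le2\Lambda\,\E\,Y_v(H_\tau)+CR^{2/3}\,\E\int_0^\infty(q+W_m)\,dt\lesssim R^{5/3}.
\]
The supermartingale property gives $\P(\tau<\infty)\le1/2$. On that event we wait until $v_t\le R$ again, and repeat the argument. Summing the resulting geometric series proves the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CLT}}

We interpolate between $X$ and a Gaussian along the exposure, following Bolthausen's approach to martingale CLTs \cite{Bo}.

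\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Normalize so that $\max_e|f_e|=1$, and subtract $\E X$ from both $X$ and $\mu_t$. Put
\[
\Gamma(z)=\P(X\le z)-\Phi(z/\sigma),\qquad\delta=\sup_z|\Gamma(z)| .
\]
Let $\kappa\ge1$ be a large constant, to be chosen in terms of $\Lambda$ only. We may assume that $\sigma\ge\kappa$. The implied constants below do not depend on $\kappa$.

\medskip\noindent
\emph{Smoothing.} Let $\xi$ be a standard Gaussian, and set $\delta'=\sup_z|\E\,\Gamma(z-\kappa\xi)|$. For $w\ge0$ we have $\Gamma(z+w)\ge\Gamma(z)-w/\sigma$. Since $\P(|\xi|\le2)\ge0.95$, whenever $\Gamma(z)\ge0$ we get
\[
\E\,\Gamma(z+2\kappa-\kappa\xi)\ge0.95\,\Gamma(z)-4\kappa/\sigma-0.05\,\delta .
\]
A symmetric inequality holds when $\Gamma(z)\le0$. Hence
\begin{equation}\label{eq:smooth}
0.9\,\delta\le\delta'+4\kappa/\sigma .
\end{equation}

\medskip\noindent
\emph{Interpolation.} Fix $z$, and let
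\[
\psi(\mu,v)=\Phi\Big(\frac{z-\mu}{\sqrt U}\Big),\qquad U=v+\kappa^2 .
\]
Then $\psi_v=\frac12\psi_{\mu\mu}$. The pair $(\mu_t,v_t)$ starts at $(0,\sigma^2)$ and ends at $(X,0)$. By Dynkin's formula,
\begin{equation}\label{eq:dynkin}
\E\,\Gamma(z-\kappa\xi)=\E\,\psi(X,0)-\psi(0,\sigma^2)=\E\int_0^\infty J_t\,dt,
\end{equation}
where, at the current state,
\[
J=\sum_sr_sp_s\big(\psi(\mu+a_s,v+b_s)-\psi(\mu,v)\big).
\]
By \eqref{eq:jump}, $|a_s|\lesssim U^{1/3}$ and $|b_s|\lesssim U^{2/3}$. If $\kappa$ is large, then $|a_s|\le\sqrt U$ and $|b_s|\le U/2$. Over this range of increments,
\[
|\psi_{\mu\mu\mu}|+|\psi_{\mu v}|\lesssim\omega\,U^{-3/2},\qquad|\psi_{vv}|\lesssim\omega\,U^{-2},
\qquad\text{where }\omega=\Big(1+\frac{(z-\mu)^2}U\Big)^{-1}.
\]
By \eqref{eq:orth}, the Taylor terms $a_s\psi_\mu+\frac12a_s^2\psi_{\mu\mu}+b_s\psi_v$ contribute zero to $J$. Using $|a_sb_s|\le U^{1/3}a_s^2+U^{-1/3}b_s^2$, we obtain
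\begin{equation}\label{eq:J}
|J|\lesssim\omega\sum_sr_sp_s\Big(\frac{|a_s|^3+|a_sb_s|}{U^{3/2}}+\frac{b_s^2}{U^2}\Big)
\lesssim\omega\,\big(U^{-7/6}q+U^{-11/6}\beta\big).
\end{equation}

\medskip\noindent
\emph{Summation over scales.} For $k\ge0$ and $j\in\Z$, put $R_k=4^k\kappa^2$ and
\[
Q_{k,j}=\Big\{(\mu,v):\ R_k\le U<4R_k,\quad j\le\frac{\mu-z}{\sqrt{R_k}}<j+1\Big\}.
\]
Let $\pi_{k,j}$ be the probability that $(\mu_t,v_t)$ visits $Q_{k,j}$. We apply Proposition \ref{prop:occ}, with $R=4R_k$, from the time of the first visit. By \eqref{eq:J},
\begin{equation}\label{eq:sum}
\E\int_0^\infty|J_t|\,dt\lesssim\sum_{k\ge0}\sum_{j\in\Z}\frac{R_k^{-1/6}\,\pi_{k,j}}{1+j^2}.
\end{equation}
At the first visit to $Q_{k,j}$, the conditional variance of $X$ is less than $4R_k$. By Chebyshev's inequality, $X$ then lies in a fixed interval of length $7\sqrt{R_k}$ with conditional probability at least $1/2$. This and the maximal inequality for the supermartingale $v_t+\kappa^2$ give, respectively,
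\[
\pi_{k,j}\lesssim\frac{\sqrt{R_k}}\sigma+\delta\qquad\text{and}\qquad\pi_{k,j}\le\frac{2\sigma^2}{R_k}.
\]
We use the first bound when $R_k\le\sigma^2$, and the second otherwise. Then \eqref{eq:dynkin} and \eqref{eq:sum} yield
\[
\delta'\lesssim\sigma^{-1/3}+\kappa^{-1/3}\,\delta .
\]
For $\kappa$ large enough, the last term is absorbed by the left side of \eqref{eq:smooth}. We conclude that $\delta\lesssim\sigma^{-1/3}+\kappa/\sigma$, which proves the theorem.
\end{proof}

\subsection{Proof of Corollary \ref{cor:CLT}}

\begin{proof}[Proof of Corollary \ref{cor:CLT}]
(i) Sufficiency is Theorem \ref{thm:CLT}. Conversely, along a subsequence with bounded variance, an integer-valued variable has an atom whose mass is bounded away from zero.

(ii) Choose $\eps\to0$ slowly enough that Lindeberg's sum still tends to zero. By Proposition \ref{prop:upper}, the contribution to $X$ of the edges with $|f_e|>\eps\sigma$ has variance $o(\sigma^2)$. The remaining statistic has standard deviation $(1+o(1))\sigma$ and weights $o(\sigma)$, so Theorem \ref{thm:CLT} applies to it.
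\end{proof}

\section{Slow convergence on blow-ups of a cycle}

In this section the constants $C$ are absolute.

\subsection{The construction}

Fix a large integer $K$, and let $\ell\to\infty$. Put
\[
\alpha=K\ell^2,\qquad n=\alpha+2\alpha^2,\qquad N=\ell\alpha .
\]
The graph has layers indexed by $j\in\Z/4\ell\Z$, each with $n$ vertices. Consecutive layers are joined by complete bipartite graphs. For the moment all activities equal $1$.

Let $k_j$ be the number of edges of $M$ between layers $j$ and $j+1$, and let $\nu_j$ be the number of monomers in layer $j$. These numbers satisfy
\begin{equation}\label{eq:constraint}
k_{j-1}+k_j+\nu_j=n\qquad\text{for all }j .
\end{equation}
Each non-negative solution of \eqref{eq:constraint} is realized by $(n!)^{4\ell}/\prod_j(k_j!\,\nu_j!)$ matchings. Hence the $k_j$ and $\nu_j$ are distributed as independent Poisson variables, of means $\alpha^2$ and $\alpha$ respectively, conditioned on \eqref{eq:constraint}.

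Set $g_j=(-1)^j\dist(j,4\ell\Z)$, and give the edges between layers $j$ and $j+1$ the weight $f_j=-(g_j+g_{j+1})$. Thus $f_j=(-1)^j$ for $0\le j<2\ell$, and $f_j=-(-1)^j$ for $2\ell\le j<4\ell$. Since $\sum_jf_j=\sum_jg_j=0$,
\[
X=\sum_jf_jk_j=\sum_jg_j\nu_j .
\]

\subsection{The limiting cumulant generating function}

\begin{lemma}\label{lem:F}
If $K$ is large enough, then along a subsequence the functions
\[
F_\ell(w)=N^{-1}\log\E\big[e^{wX/\ell}\big]
\]
converge locally uniformly on the strip $|\operatorname{Im}w|<\pi/4$ to a holomorphic function $F$, and $F$ is not a polynomial of degree at most two.
\end{lemma}

\begin{proof}
The solution $k_j=\alpha^2$, $\nu_j=\alpha$ shows that \eqref{eq:constraint} has Poisson probability at least $e^{-O(\ell\log\ell)}$. By Jensen's inequality, for large $\ell$,
\begin{equation}\label{eq:count}
\sum_xp_x\le\log\E\big[e^{\sum_j\nu_j}\big]\le4(e-1)N+O(\ell\log\ell)\le8N .
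\end{equation}

For $x$ in layer $j$, write $g_x=g_j$ and $z_x=e^{wg_x/\ell}$. On the strip, $\operatorname{Re}z_x>0$. Let $Z_w$ be the partition function with monomer weights $z_x$. We use the Heilmann-Lieb recursion \cite{HL}
\[
\frac{Z_w(H)}{Z_w(H-x)}=z_x+\sum_{y:\,xy\in H}\frac{Z_w(H-x-y)}{Z_w(H-x)} .
\]
By induction on the number of vertices, $Z_w$ never vanishes, and $R_x(w)=Z_w(G-x)/Z_w(G)$ has positive real part. Also $R_x(0)=p_x$. Holomorphic functions with positive real part and value $1$ at the origin form a locally bounded family. Hence $|R_x|/p_x$ is bounded on each compact subset of the strip, by a constant depending only on that subset. We have
\[
F_\ell(0)=0,\qquad F_\ell'(w)=\frac1{N\ell}\sum_xg_xz_xR_x(w).
\]
By \eqref{eq:count}, the $F_\ell$ are locally bounded, with bounds independent of $K$. Montel's theorem gives a subsequential limit $F$. If $F$ were a polynomial of degree at most two, Cauchy's estimates at the origin would give
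\begin{equation}\label{eq:quad}
F(w)\le C(1+w^2)\qquad(w\in\R).
\end{equation}

To rule this out, we exhibit a configuration with a large value of $X$. Define a $4\ell$-periodic sequence by $y_{-\ell}=0$ and
\[
y_j-y_{j-1}=
\begin{cases}
K\alpha&\text{if $j$ is odd and }-\ell<j\le\ell,\\
-K\alpha&\text{if $j$ is even and }\ell<j\le3\ell,\\
0&\text{for all other }j\in(-\ell,3\ell].
\end{cases}
\]
Then $0\le y_j\le K\alpha\ell\le\alpha^2$, and $y_j=\frac12K\alpha\,(2\ell-|j-\ell|)+O(K\alpha)$ for $-\ell\le j\le3\ell$. Take $k_j=\alpha^2+(-1)^jy_j$. The constraint \eqref{eq:constraint} gives $\nu_j\in\{\alpha,(K+1)\alpha\}$, and
\[
X=\sum_{0\le j<2\ell}y_j-\sum_{2\ell\le j<4\ell}y_j=(1+o(1))\,KN\ell .
\]
A Poisson variable of mean $\theta$ takes the value $i$ with probability at least $e^{-I}/(C\sqrt{i+1})$, where
\[
I=i\log(i/\theta)-i+\theta\le(i-\theta)^2/\theta .
\]
Here $I\le K^2\ell^2=K\alpha$ for each $k_j$, and $I\le C\alpha K\log K$ for each $\nu_j$. Conditioning on \eqref{eq:constraint} only increases the probability of this configuration. So its probability is at least $\exp(-C_1NK\log K)$ for large $\ell$, with $C_1$ absolute. It follows that
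\[
F(w)\ge Kw-C_1K\log K\qquad(w\ge0).
\]
At $w=2C_1\log K$, this contradicts \eqref{eq:quad} when $K$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}

For the assertion on zeros we use the quantitative Marcinkiewicz theorem of Dinh, Ghosh, Tran and Tran, in the following form.

\begin{theorem}[\cite{DGTT}]\label{thm:marc}
There is an absolute constant $A$ with the following property. If $X$ is a bounded random variable with standard deviation $\sigma>0$, and $\E[e^{uX}]\ne0$ for all complex $|u|\le r$, then
\[
\dks\big(\hat X,N(0,1)\big)\le\frac A{r\sigma}\Big(1+\log^+\log\max_{|u|=r}\big|\E[e^{uX}]\big|\Big),
\]
where $\log^+=\max(\log,0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Fix $K$ and the subsequence from Lemma \ref{lem:F}. The function $F$ is convex and analytic on $\R$, and $F'''$ is not identically zero. Choose $w_0\in\R$ with $F''(w_0)>0$ and $F'''(w_0)\ne0$. Replace the activities by $\lambda_e=e^{w_0f_e/\ell}$, which tend uniformly to $1$. In the new system,
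\[
\log\E[e^{uX}]=N\big(F_\ell(w_0+\ell u)-F_\ell(w_0)\big).
\]
Therefore $\sigma^2=N\ell^2F_\ell''(w_0)$ is of order $\ell^5$, while $N$ is of order $\ell^3$. By Taylor's theorem, uniformly for $0\le t\le1$,
\[
\log\E\big[e^{it\hat X}\big]=-\frac{t^2}2-i\,\gamma_\ell\,t^3N^{-1/2}+O(N^{-1}),
\qquad\gamma_\ell=\frac{F_\ell'''(w_0)}{6F_\ell''(w_0)^{3/2}},
\]
and $\gamma_\ell$ has a non-zero limit.

Let $\phi\ge0$ be a non-zero smooth function with compact support in $(0,1)$. Then $\chi(y)=\int\phi(t)\sin(ty)\,dt$ is an odd Schwartz function, so its Gaussian mean is zero. The expansion above gives $|\E\chi(\hat X)|\ge c'N^{-1/2}$ for some $c'>0$ and all large $\ell$. On the other hand, integration by parts gives
\[
|\E\chi(\hat X)|\le\dks\big(\hat X,N(0,1)\big)\int|\chi'(y)|\,dy .
\]
Since $N^{-1/2}$ is of order $\sigma^{-3/5}$, the first assertion follows.

Finally, suppose that $\E[e^{uX}]$ has no zero in $|u|\le r$, where $r\le1$. Since $|X|\le4\ell n$ is bounded by a power of $\sigma$, Theorem \ref{thm:marc} gives $\sigma^{-3/5}=O(\log\sigma/(r\sigma))$. Hence $r=O(\sigma^{-2/5}\log\sigma)$.
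\end{proof}

\appendix

\section{Proofs of the technical tools}\label{s:app}

\begin{proof}[Proof of Lemma \ref{lem:path}]
The non-trivial components of the symmetric difference of two matchings are alternating paths and cycles. For such a component $c$, let $d_c$ be the absolute value of the alternating sum of $f$ along it. Exchanging the two matchings along a component preserves the product of their weights.

\medskip\noindent
(i) Let $P$ be the component of $x$. The map $(M,M')\mapsto(M'\triangle P,\,M\triangle P)$ is a weight-preserving involution on pairs of matchings of $H$ and $H-x$. So $M\triangle P$ is distributed as the system on $H-x$. Since $D_x=X(M)-X(M\triangle P)$, we get $\E D_x=-a_x$.

If $x$ is a monomer of $M$, then $D_x=0$. Given $xy\in M$, the pair $(M',M\setminus\{xy\})$ consists of independent samples on $H-x$ and $H-x-y$. In that case $D_x$ is distributed as $f_{xy}-D_y(H-x)$. In both cases, the conditional mean of $D_x$, given that the tile of $M$ at $x$ is $s$, equals $a_s-a_x$. With $u_x=\sum_{s\ni x}p_sa_s^2$, it follows that
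\[
\Var[D_x]=u_x+\sum_yp_{xy}\Var[D_y(H-x)] .
\]
On the other hand, \eqref{eq:orth} and $b_{xy}=b_x+b_y(H-x)$ give
\[
b_x=-u_x-\sum_yp_{xy}\,b_y(H-x).
\]
Induction on the number of vertices now gives $|b_x|\le\Var[D_x]$.

\medskip\noindent
(ii) Let $M$ and $M'$ now be independent samples, both on $H$. Conditioning $x$ to be a monomer of $M'$ produces the pair that defines $D_x$. Thus $\sum_xp_x\E[D_x^2]$ is the expected sum of $d_c^2$ over the path components $c$, each counted once for every endpoint that is a monomer of $M'$. Each of the two endpoints is a monomer of exactly one of $M$ and $M'$. By symmetry,
\[
\sum_xp_x\E[D_x^2]=\E\sum_{c\text{ a path}}d_c^2 .
\]
Given $M\cup M'$ and $M\cap M'$, the difference $X(M)-X(M')$ is $\sum_c\pm d_c$ with independent fair signs. Hence $\E\sum_cd_c^2=2v$, which proves (ii).

\medskip\noindent
(iii) Return to samples $M$ on $H$ and $M'$ on $H-x$. Given $M\cup M'$ and $M\cap M'$, the components that avoid $x$ are again exchanged independently. So $X(M)$ is conditionally a constant plus $\frac12\sum_{c\not\ni x}\pm d_c$, and
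\begin{equation}\label{eq:others}
\E\sum_{c\not\ni x}d_c^2\le4v .
\end{equation}

For $1\le k<T$, remove the edge $e_k$ from the matching that contains it. In the new pair, the component of $x$ is $e_1,\dots,e_{k-1}$, and the tail $c_k=(e_{k+1},\dots,e_T)$ is a separate path component. Mark the endpoint of $c_k$ that belongs to $e_k$.

The new pair and the marked vertex determine $(M,M',k)$. Indeed, $k-1$ is the length of the component of $x$, the edge $e_k$ joins its far end to the marked vertex, and the parity of $k$ tells which matching contained $e_k$. The probability of the old pair is at most $\Lambda$ times that of the new one, and a path has two endpoints. By \eqref{eq:others},
\[
\E\sum_{1\le k<T}d_{c_k}^2\le2\Lambda\,\E\sum_{c\not\ni x}d_c^2\le8\Lambda v .
\]
Since $|f|\le1$, we have $d_{c_k}\ge|D_x|-k$ and $T\ge|D_x|$. Consequently
\[
\sum_{1\le k<T}d_{c_k}^2\ge\sum_{k\ge1}(|D_x|-k)_+^2\ge\tfrac13(|D_x|-1)_+^3 ,
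\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:path}]
Let $D_x^\varphi$ be the alternating sum for the edge statistic that differs from $X_\varphi$ by a constant. Lemma \ref{lem:path}(i),(ii), applied to this statistic, gives \eqref{eq:bessel}.

For $S=\sum_xc_x\eta_x$ we have $\Var[S]=\sum_xp_xc_x\,(\E[S\mid\eta_x=1]-\E S)$. The Cauchy-Schwarz inequality and \eqref{eq:bessel} give \eqref{eq:mono}.

Both $b_x$ and $\E[D_x^2]$ are quadratic forms in the weights, and $|b_x|\le\E[D_x^2]$. By polarization,
\[
\big(\Cov(X,X_\varphi\mid\eta_x=1)-\Cov(X,X_\varphi)\big)^2\le\E[D_x^2]\;\E[(D_x^\varphi)^2].
\]
Multiplying by $p_x$, summing, and using Lemma \ref{lem:path}(ii) proves \eqref{eq:cov}.

Finally, Lemma \ref{lem:path}(iii) gives $\E[D_x^2]\lesssim R^{2/3}$, and then part (i) gives \eqref{eq:jump} for vertices. In particular $v(H-x)\lesssim R$, so the same bounds hold on $H-x$. For edges, use $a_{xy}=f_{xy}+a_x+a_y(H-x)$ and $b_{xy}=b_x+b_y(H-x)$.
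\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
Let $\rho(H)=\sum_sr_sp_s$ be the total jump rate, and let $|H|$ be the number of vertices. For both processes, $\partial_t\log Z(H)=|H|-\rho(H)$. Indeed, for the monomer exposure both sides equal $2\E|M|$, and for the vertex exposure both vanish. By \eqref{eq:p},
\[
\partial_tp_x=p_x\big(\rho(H)-\rho(H-x)-1\big).
\]
Write $c_x=\nabla_xV$. For $s\not\ni x$ we have
\[
p_s\,p_x(H-s)=p_x\,p_s(H-x),\qquad c_x(H-s)=c_x+\nabla_x\nabla_sV .
\]
Therefore
\begin{align*}
\cL Y_V&=\sum_xp_x\Big(\sum_{s\not\ni x}r_s\,p_s(H-x)\big(c_x(H-s)^2-c_x^2\big)-c_x^2+2c_x\,\partial_tc_x\Big)\\
&=W_V-Y_V+2\sum_xp_xc_x\Big(\partial_tc_x+\sum_{s\not\ni x}r_s\,p_s(H-x)\,\nabla_x\nabla_sV\Big).
\end{align*}
Put $S=\sum_sr_s(\nabla_sV)\eta_s$. Then
\[
\cL V(H)=\partial_tV(H)+\E S,\qquad
\sum_{s\not\ni x}r_s\,p_s(H-x)\,\nabla_sV(H)=\E[S\mid\eta_x=1]-c_x .
\]
Since $\nabla_x\nabla_sV=\nabla_sV(H-x)-\nabla_sV(H)$, the last bracket in the expression for $\cL Y_V$ equals
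\[
\nabla_x\cL V-\big(\E[S\mid\eta_x=1]-\E S\big)+c_x .
\]
The lemma follows, because $p_x(\E[S\mid\eta_x=1]-\E S)=\Cov(\eta_x,S)$.
\end{proof}

\end{document}
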